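\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\yv}{\mathbf{y}}

\begin{document}
\title{Phase Detection Sequences Beyond the Gilbert--Varshamov Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study cyclic binary sequences whose length-$k$ windows are pairwise at Hamming distance at least $d$. For $d$ proportional to $k$, the known existence bound, due to Wang, Hu, and Shayevitz, is smaller than the Gilbert--Varshamov (GV) bound for codes by a factor of $16k$. We remove this factor and go past the GV bound. For $d=\delta k$ with $0<\delta<1/2$, we obtain sequences that exceed it by a factor of $2\ln 2\,(1-\delta)/(1-2\delta)^2-o(1)$, which is larger than $1.38$. We also convert arbitrary codes into sequences at a small cost in redundancy. It follows that the GV bound is attained for all $d\le(1/2-\kappa)k$ when $\kappa>0$ is fixed and $k$ is large, that the optimal redundancy for fixed $d\ge2$ is $\lfloor (d-1)/2\rfloor\log k+O(\log\log k)$, and that phase detection and channel coding need asymptotically the same redundancy as the fraction of adversarial errors tends to zero.
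\end{abstract}

\section{Introduction}

A ring of black and white cells is painted around the axle of a telescope, and a small sensor sees $k$ consecutive cells. If all the possible views are different, one reading reveals the angle of the axle. A de Bruijn sequence~\cite{dB} does this with $2^k$ cells. Once dust settles on the ring, the views must form an error-correcting code. A code designer can pick codewords one at a time, and a greedy choice gives the Gilbert--Varshamov (GV) bound~\cite{Gil,Var}. The painter has no such freedom, since each view fixes all but one bit of the next. How much does this restriction cost?

This is the adversarial \emph{phase detection} problem of Wang, Hu, and Shayevitz~\cite{WHS}, also known as robust positioning. Let $N(k,d)$ be the largest $n$ for which some cyclic binary sequence of length $n$ has its $n$ windows of length $k$ pairwise at distance at least $d$. Let $A(k,d)$ be the largest size of a binary code of length $k$ and minimum distance at least $d$. Write $V(k,j)=\sum_{i\le j}\binom ki$, and take $\log$ to base $2$. Clearly $N(k,d)\le A(k,d)$, and the GV bound reads $A(k,d)\ge 2^k/V(k,d-1)$.

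\subsection{Large Distance}

The local lemma argument of~\cite[Theorem~1]{WHS} gives
\begin{equation}\label{eq:old}
N(k,d)\ge\left\lfloor\frac{2^k}{16k\,V(k,d-1)}\right\rfloor .
\end{equation}
For $d$ proportional to $k$, we know of no later improvement in its order. More is known for codes. Jiang and Vardy~\cite{JV} gained a factor of order $k$ over the GV bound, and this was recently matched by linear codes~\cite{YZ,Sag}. GV-type bounds also hold for nonlinear codes closed under cyclic shifts~\cite{HLSY,ZSG}. Such a code, however, consists of many cycles of length at most $k$, whereas phase detection needs one long cycle.

In Section~\ref{sec:large}, we improve~\eqref{eq:old} by a factor of order $k$, with a constant that puts $N(k,d)$ strictly above the GV bound. The proof uses the semi-random method~\cite{AKS,Rodl}. Dividing weights by survival probabilities is an idea from the work of Johansson and Kahn on colouring~\cite{Joh,Kahn}. We count collisions in clumps as in~\cite{Ald}, and the overlap estimates resemble those for directed polymers~\cite{Bol}. The main additional difficulty is that the pieces we choose must join into a single cycle.

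\subsection{Small Distance}

Kumar and Wei~\cite{KW} obtained GV-type redundancy from $m$-sequences when $d\le\sqrt k$. Berkowitz and Kopparty~\cite{BK} gave explicit constructions based on Gray codes and markers. For fixed $d$, Chee et al.~\cite{CDKLW} reached length of order $2^k/k^{3d+6.5}$, and Wei~\cite{Wei} reached order $2^k/k^{\lceil (d-1)/2\rceil+8}$; see the account in~\cite{WSG}. The sphere-packing upper bound has order $2^k/k^{\lfloor (d-1)/2\rfloor}$.

In Section~\ref{sec:small}, we build sequences from arbitrary, possibly nonlinear, codes. For fixed $d$, this matches the sphere-packing bound up to a power of $\log k$. It also addresses a question in~\cite{WHS}, which asks whether phase detection obeys stronger capacity bounds than channel coding. We show that it does not, to leading order, when the noise is small. Unlike the constructions of~\cite{BK,CDKLW,Wei}, our results are existence statements.

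\section{Adversarial Noise: Large Distance}\label{sec:large}

\subsection{Achievable Length}

\begin{theorem}\label{thm:main}
Fix $\kappa>0$ and write $\delta=d/k$. As $k\to\infty$, uniformly over $\log^5k\le d\le(1/2-\kappa)k$,
\[
N(k,d)\ge(1-o(1))\,\frac{2\ln 2\,(1-\delta)}{(1-2\delta)^2}\cdot\frac{2^k}{V(k,d-1)} .
\]
\end{theorem}

At this length, a constant fraction of all words lie too close to a window already used. A fresh random string with $L$ windows avoids those words with probability about $e^{-\gamma L}$, where $\gamma$ is proportional to the current length. There are $2^L$ ways to continue, so one can hope to proceed while $\gamma<\ln2$. We do so in polynomially many rounds, each governed by the following form of the local lemma.

\begin{lemma}[Lov\'asz local lemma~\cite{EL,HSS}]\label{lem:lll}
Let $\mathcal A$ be a finite family of events determined by independent variables, and write $A\sim B$ if $A$ and $B$ share a variable. Suppose that $\sum_{A'\in\mathcal A,\,A'\sim A}\P(A')\le1/4$ for every $A\in\mathcal A$. For any subfamily $\mathcal A_0$, the event $\Omega_0$ that no member of $\mathcal A_0$ occurs has positive probability, and every event $B$ determined by the variables satisfies
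\[
\P(B\mid\Omega_0)\le\P(B)\prod_{A\in\mathcal A_0,\,A\sim B}(1-2\P(A))^{-1}.
\]
\end{lemma}

Put
\[
v=2^{-k}V(k,d-1),\qquad q=\Bigl(\frac12-\delta\Bigr)\binom k{d-1}2^{-k}.
\]
For $i<d$, the ratio $\binom k{i-1}/\binom ki$ is at most $1-2\kappa$, and it equals $\delta/(1-\delta)+o(1)$ when $d-i$ is bounded. Summing this series, and using Hoeffding's inequality~\cite{Hoe} for the last bound, we get
\begin{equation}\label{eq:q}
q=(1+o(1))\frac{(1-2\delta)^2}{2(1-\delta)}\,v,\qquad 2^{d-1-k}\le v\le e^{-2\kappa^2k}.
\end{equation}
It therefore suffices to prove that, for all fixed $0<\gamma<\ln2$ and $1<\beta<2$,
\begin{equation}\label{eq:goal}
N(k,d)\ge(1-o(1))\frac{\gamma}{\beta^2q}.
\end{equation}

We choose a large integer $J$, a small $\eta>0$, and a large integer $b$, in this order, and then let $k\to\infty$. The positive constants $C,c$ and those in $O(\cdot)$ may depend on $\kappa,\gamma,\beta,J$, but not on $\eta$ or $b$. Set
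\[
L=k^2,\qquad I=k^{10},\qquad \ell=\lceil\log^2k\rceil,\qquad a_0=\lceil\log^4k\rceil .
\]

\subsection{Collision Estimates}

A \emph{window} is an element of $\{0,1\}^k$. Two windows \emph{collide} if their distance is less than $d$. A \emph{run} is a set of consecutive windows of some string.

An \emph{$r$-chain} is a string $U$ of length $k+rL$. Its windows are $U(0),\dots,U(rL)$, and its \emph{anchors} are $U(0),U(L),\dots,U(rL)$. A $1$-chain is a \emph{segment}, so an $r$-chain consists of $r$ segments joined at anchors. The chain \emph{owns} $U(1),\dots,U(rL)$. It \emph{hits} a set of windows if one of its owned windows collides with a member of the set. A family of chains is \emph{collision-free} if no two owned windows, at different positions, collide. A collision-free $r$-chain with $U(0)=U(rL)$ shows that $N(k,d)\ge rL$. We write $\vol$ for the uniform probability measure on $r$-chains.

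For $|s|<k$, let $\tau_s(w,w')$ count the indices $i$ with $w_{i+s}\ne w'_i$, both entries being defined. Put
\[
\Delta(w,w')=\min_{|s|<k}\bigl(|s|+\tau_s(w,w')\bigr).
\]

\begin{lemma}\label{lem:pair}
There is $\rho=\rho(\kappa)<1$ such that a uniform $2$-chain hits both of two given windows $w,w'$ with probability at most $CLv\rho^{\Delta(w,w')}+CL^2v^2$.
\end{lemma}

\begin{IEEEproof}
Nonoverlapping windows of the chain are independent and give the second term. For overlapping windows, suppose by symmetry that $0\le s<k$, and put $u=s+\tau_s(w,w')$. Let $W$ be the distance from $U(t)$ to $w$, and $W'$ the distance from $U(t+s)$ to $w'$. Given $W=i<d$, the positions where $U(t)$ differs from $w$ form a uniform $i$-set, and
\[
W'-i=Y-X+\tau_s-2X'.
\]
Here $Y$ is binomial with parameters $(s,1/2)$, while $X$ and $X'$ count the elements of the $i$-set among the first $s$ positions and among the $\tau_s$ mismatches. The right side has mean at least $\kappa u$. Apply Hoeffding's inequality, which also holds without replacement, to each of $X,X',Y$ with deviation $\kappa u/8$. It gives $W'-i\ge\kappa u/2$ except with probability $3e^{-\kappa^2u/32}$. Moreover, $\P\{W\le d-1-\kappa u/2\}\le v(1-2\kappa)^{\kappa u/2}$. Hence
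\[
\P\{W<d,\ W'<d\}\le Cv\rho^{2u}\le Cv\rho^{|s|+\Delta(w,w')}
\]
for a suitable $\rho$. Summing over $s$ and $t$ completes the proof.
\end{IEEEproof}

\begin{lemma}\label{lem:run}
There is $J=J(\kappa,\beta)$ such that, for large $k$, a uniform segment hits any given run of $J$ windows with probability at most $\beta JLq$.
\end{lemma}

\begin{IEEEproof}
The run can be aligned with the segment in at most $L+J$ ways. In each alignment, the relevant distances are the weights $W_t$ of at most $J$ consecutive windows of a uniform string. Considering the first $t$ with $W_t<d$, we have for every $j\ge1$
\[
\P\Bigl\{\min_{1\le t\le J}W_t<d\Bigr\}\le jv+J\,\P\{W_0=d-1,\ W_{-1},\dots,W_{-j}\ge d\}.
\]
Fix $j$ and condition on $W_0=d-1$. The first $j$ backward increments are within $o(1)$, in total variation, of independent steps equal to $+1$ with probability $(1-\delta)/2$, to $-1$ with probability $\delta/2$, and to $0$ otherwise. This walk stays positive forever with probability
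\[
\frac{1-\delta}2\Bigl(1-\frac\delta{1-\delta}\Bigr)=\frac12-\delta .
\]
Its drift is at least $\kappa$, so the probability that it first fails after step $j$ tends to zero with $j$, uniformly in $\delta$. Since $v/q$ is bounded in terms of $\kappa$, we finish by choosing $j$ large and then $J$ large.
\end{IEEEproof}

The next estimate measures how long a random chain stays near a given set. Let $B$ be a set of at most $k^5$ windows, and let $U$ be an $r$-chain with $r\le2$. \emph{Mark} the index $t$ if $\Delta(U(t),w)\le2\ell$ for some $w\in B$. Split the marked indices into groups by cutting wherever two successive ones differ by at least $k$. The \emph{hull} of a group is the smallest interval of indices containing it. Define
\[
F(U)=\sum_{\text{hulls }H}\gamma(|H|+J).
\]

\begin{lemma}\label{lem:marks}
The following hold uniformly in $B$.
\begin{enumerate}
\item[(a)] For a uniform $r$-chain, $\E[e^F\one\{F>0\}]\le2^{-k+O(\log^3k)}$.
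\item[(b)] For a uniform segment, let $\mathcal E$ be the event that some index $a_0<t<L-a_0$ is marked. Then
\[
\E\bigl[e^F\one\{\mathcal E\text{ occurs, and $0$ and $L$ are marked}\}\bigr]=o(4^{-k}).
\]
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Only $2^{O(\log^3k)}$ windows can cause a mark. Suppose that a given interval of $a$ indices is a hull. Take a minimal set of its marked indices that contains both ends and has all gaps less than $k$. This set has at most $2a/k+2$ elements. Their positions and windows determine all $k+a-1$ bits under the interval. Those bits therefore belong to a fixed set of at most $2^{O((1+a/k)\log^3k)}$ strings. Let $z_a$ be the probability of that set multiplied by $e^{\gamma(a+J)}$. Because $e^\gamma<2$, there is $\Lambda=2^{O(\log^3k)}$ with
\[
z_a\le2^{-k}\Lambda e^{-ca},\qquad z:=\sum_az_a\le2^{-k}\Lambda .
\]
Distinct hulls lie over disjoint bits, so a prescribed family of hulls contributes at most the product of the corresponding $z_a$. The expectation in (a) is thus at most $(1+z)^{2L+1}-1$.

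In (b), either one hull contains both $0$ and $L$, or one of the two end hulls is longer than $a_0$, or there is a third hull. The expectation is at most
\[
z_{L+1}+\Bigl(2z\sum_{a>a_0}z_a+Lz^3\Bigr)(1+z)^{L+1}=o(4^{-k}),
\]
since $L=k^2$ and $\Lambda^2e^{-ca_0}\to0$.
\end{IEEEproof}

\subsection{Martingale Weights}\label{sec:weights}

Consider a process with $I$ rounds, each of which produces a random collection of \emph{ordinary} segments. Given the earlier rounds, let $\theta_i(A)$ be the probability that the collection of round $i$ hits $A$, and let $\theta_i(A;B)$ be the probability that it hits both $A$ and $B$. In this subsection we assume that, for every history,
\begin{align}
I\theta_i(A)&\le\gamma J&&\text{for every run $A$ of $J$ windows},\label{eq:H1}\\
I\theta_i(w;w')&\le C\bigl(\rho^{\Delta(w,w')}+k^{-10}\bigr)&&\text{for all windows $w,w'$}.\label{eq:H2}
\end{align}
The process of Section~\ref{sec:constr} will have these properties.

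By~\eqref{eq:H1}, a run of $a$ windows satisfies $I\theta_i\le\gamma(a+J)$. Call a set \emph{small} if it has at most $3L$ windows; then $\theta_i=O(L/I)$. For small $A$, define $\omega_0(A)=1$ and
\[
\omega_i(A)=\omega_{i-1}(A)\,\frac{\one\{\text{the ordinary segments of round $i$ do not hit }A\}}{1-\theta_i(A)} .
\]
This is a martingale with mean one. If $G\subseteq A\cap B$, then $\theta_i(A\cup B)+\theta_i(G)\le\theta_i(A)+\theta_i(B)$. Since $-\ln(1-x)=x+O(x^2)$ and $L^2/I\to0$, it follows that, for small $A\cup B$,
\begin{equation}\label{eq:sub}
\omega_i(A\cup B)\,\omega_i(G)\le(1+o(1))\,\omega_i(A)\,\omega_i(B).
\end{equation}

\begin{lemma}\label{lem:moment}
Let $A_1,\dots,A_m$ be small sets containing $G$, and write $A_{<j}=\bigcup_{j'<j}A_{j'}$. Suppose that the numbers $\phi_j$ satisfy $I\theta_i(A_j\setminus G;A_{<j}\setminus G)\le\phi_j$ for all $i$ and all histories. Then
\[
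\E\Bigl[\omega_I(G)^{1-m}\prod_{j=1}^m\omega_I(A_j)\Bigr]\le\exp\sum_{j=1}^m\bigl(\phi_j+O(L^2/I)\bigr),
\]
where the integrand is zero when $\omega_I(G)=0$.
\end{lemma}

\begin{IEEEproof}
Let $\theta'$ denote hitting probabilities in round $i$, conditioned on not hitting $G$. That round multiplies the integrand by a factor with conditional mean
\[
\frac{1-\theta'(\bigcup_jA_j)}{\prod_j(1-\theta'(A_j))}\le\exp\sum_j\bigl(\theta'(A_j;A_{<j})+\theta'(A_j)^2\bigr).
\]
Here we used $\theta'(\bigcup_jA_j)=\sum_j(\theta'(A_j)-\theta'(A_j;A_{<j}))$. The $j$th summand is at most $\phi_j/I+O(L^2/I^2)$. Multiplying over the rounds proves the lemma.
\end{IEEEproof}

The \emph{guard} $G(x)$ of a window $x$ consists of all $w$ with $\tau_s(x,w)=0$ for some $|s|\le b$. It has at most $2^{b+2}$ elements. For a tuple $\yv$ of windows, $G(\yv)$ is the union of their guards. The \emph{footprint} $T(U)$ of a chain consists of its windows and the guards of its anchors. Using only anchors whose entire guard survives will allow us to join almost any two of them.

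A chain with $r\ge1$ is \emph{simple} if any two of its substrings of length $k-\ell$, starting at different positions, differ in at least $d$ places. Every $0$-chain is declared simple. Simple chains are collision-free. The sum modulo $2$ of two such substrings of a uniform string is uniform, even when they overlap. Hence, for $r\le2$, the chains that are not simple have volume $O(L^22^\ell v)=o(1)$.

For $r=0,1,2$, define a measure on $r$-chains by
\[
\mu_i^r(U)=\vol(U)\,\one\{U\text{ is simple}\}\,\omega_i(T(U)).
\]
We write $\mu_i^r(\yv)$ for the mass of the chains with anchors $\yv$, and $\|\cdot\|$ for the $\ell_1$ norm. Let $\mathcal Y$ consist of the following $2^{O(k)}$ sets of $2$-chains: for each run of $J$ windows, the chains whose first segment hits the run; and for each $w,w'$, the chains that hit both. Put
\[
\epsilon=\eta^8,\qquad \xi=2^{-k}\lceil V(k,d-1)k^{-8}\rceil=(1+o(1))Lvk^{-10}.
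\]
We call time $i$ \emph{regular} if
\begin{align}
\bigl|\|\mu_i^r\|-1\bigr|&\le\epsilon&&(r=0,1,2),\label{eq:R1}\\
\sum_{\yv}\bigl|\mu_i^r(\yv)-2^{-k(r+1)}\omega_i(G(\yv))\bigr|&\le\epsilon&&(r=1,2),\label{eq:R2}\\
\mu_i^2(Y)&\le(1+\epsilon)\max\{\vol(Y),\xi\}&&(Y\in\mathcal Y).\label{eq:R3}
\end{align}
Time $0$ is regular for large $k$.

\begin{lemma}\label{lem:regular}
If $b$ is large enough and then $k$ is large enough, all times $0,\dots,I$ are regular with probability at least $1/2$.
\end{lemma}

\begin{IEEEproof}
Let $B$ and $F$ be as in Lemma~\ref{lem:marks}. Apply~\eqref{eq:H1} to the hulls, and apply~\eqref{eq:H2} to the $O(k^7)$ pairs formed by an unmarked window and a member of $B$. This gives
\begin{equation}\label{eq:F}
I\theta_i(\text{windows of }U;B)\le F(U)+o(1).
\end{equation}
If $w'\in G(x)$ and $\Delta(w',w)\le\ell$, then $\Delta(x,w)\le\ell+2b\le2\ell$. The guards of unmarked anchors therefore contribute only $o(1)$, and
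\begin{equation}\label{eq:FT}
I\theta_i(T(U);B)\le F(U)+C2^b\one\{F(U)>0\}+o(1).
\end{equation}

\smallskip
\emph{Conditions~\eqref{eq:R1} and~\eqref{eq:R3}.}
Let $Y$ be a set of $r$-chains of volume at least $\xi$, and let $m\le k^2$. We claim that
\begin{equation}\label{eq:mom}
\E[\mu_I^r(Y)^m]\le\bigl((1+o(1))\vol(Y)\bigr)^m.
\end{equation}
Expand the power using independent uniform $U_1,\dots,U_m\in Y$, and drop the indicators of simplicity. Apply Lemma~\ref{lem:moment} with $G=\emptyset$ and $A_j=T(U_j)$. For $\phi_j$, use~\eqref{eq:FT} with $B=A_{<j}$, a set of at most $3k^4$ windows. Given the preceding chains, Lemma~\ref{lem:marks}(a) bounds the average of $e^{\phi_j}$ over $U_j$ by
\[
e^{o(1)}\bigl(1+e^{C2^b}2^{-k+O(\log^3k)}/\xi\bigr)=1+o(1),
\]
because $2^k\xi\ge2^{d-1}k^{-8}$ and $d\ge\log^5k$. Averaging over $U_m,\dots,U_1$ in turn proves~\eqref{eq:mom}.

Take $m=2$ and let $Y$ contain all $r$-chains. The martingale $\|\mu_i^r\|$ then has mean $1-o(1)$ and final variance $o(1)$. By Doob's maximal inequality, \eqref{eq:R1} holds at all times with probability $1-o(1)$.

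Next take $m=k^2$ and $Y\in\mathcal Y$, enlarged to volume $\xi$ if it is smaller. By Doob's inequality, \eqref{eq:R3} fails for $Y$ at some time with probability at most $((1+o(1))/(1+\epsilon))^{k^2}$. The sum over $\mathcal Y$ is $o(1)$.

\smallskip
\emph{Condition~\eqref{eq:R2}.}
Fix $r\in\{1,2\}$ and anchors $\yv$. Write $G=G(\yv)$ and $Z=2^{k(r+1)}\mu_I^r(\yv)$. Note that $Z=0$ if $\omega_I(G)=0$. Since $\E\,\omega_I(G)=1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
\bigl(\E|Z-\omega_I(G)|\bigr)^2\le\E[Z^2/\omega_I(G)]-2\,\E Z+1 .
\end{equation}
The average of $\E Z$ over $\yv$ is $1-o(1)$.

Expand $Z^2$ using two independent uniform chains $U,U'$ with anchors $\yv$. Keep the condition that $U$ is simple, and fix $U$. Let $B$ be its set of windows, so that $T(U)\setminus G\subseteq B$. For each segment $S'$ of $U'$, we will find a bound
\[
I\theta_i(\{S'(t):b<t<L-b\};B)\le\phi(S')
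\]
whose exponential has average at most $1+\epsilon_b+o(1)$ over $S'$. Here $\epsilon_b$ is independent of $k$ and tends to zero as $b\to\infty$.

On the event $\mathcal E$ of Lemma~\ref{lem:marks}(b), take $\phi=F+o(1)$ from~\eqref{eq:F}. The indices $0$ and $L$ are marked, and fixing the two anchors increases probabilities by at most $4^k$. Thus $\mathcal E$ contributes $o(1)$ to the average.

Outside $\mathcal E$, the indices $a_0<t<L-a_0$ contribute $o(1)$ to $\phi$ by~\eqref{eq:H2}. Consider the initial range $b<t\le a_0$. Let $S$ be the segment of $U$ in the same place as $S'$, so that $S(t)=U(t_0+t)$ for some $t_0$. Let $\sigma_t$ be the distance between $S(t)$ and $S'(t)$. For $t\le a_0$, this is a random walk started at zero whose steps are $0$ or $1$ with equal probability.

Suppose that $\Delta(S'(t),U(u))\le\ell$, with the minimum attained at shift $s$. Then
\[
\tau_s(U(t_0+t),U(u))\le a_0+\ell<d,
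\]
and simplicity of $U$ forces $s=u-t_0-t$. Consequently $\tau_s(S'(t),U(u))\ge\sigma_t-|s|$, which gives
\[
\Delta(S'(t),U(u))\ge\tfrac12\bigl(\sigma_t+|u-t_0-t|\bigr).
\]
Summing~\eqref{eq:H2} over $u$, we obtain
\[
I\theta_i(S'(t);B)\le C\rho^{\sigma_t/2}+O(k^{-8}).
\]
Choose a constant $j_0\ge1$ with $C\rho^{j_0/2}\le1/2$. Extend the walk independently beyond $a_0$, and let $t^*$ be its first time at level $j_0$. Use~\eqref{eq:H1} before $t^*$ and the last display from $t^*$ on. Up to $o(1)$, the initial range contributes at most
\[
\psi_b=\gamma(t^*+J)\one\{t^*>b\}+C\sum_{t\ge\max\{t^*,b\}}\rho^{\sigma_t/2}.
\]
The times spent at the successive levels are independent copies of a variable $g$ with $\P\{g=a\}=2^{-a}$ for $a\ge1$. Since $\gamma<\ln2$ and $1/2<\ln2$,
\[
\E e^{\psi_0}=e^{\gamma J}(\E e^{\gamma g})^{j_0}\prod_{j\ge j_0}\E e^{C\rho^{j/2}g}<\infty .
\]
The law of $\psi_b$ does not involve $k$, and $\psi_b\downarrow0$ almost surely. By dominated convergence, $\E e^{\psi_b}\to1$. The final range $L-a_0\le t<L-b$ is symmetric and depends on different free bits of $S'$. We may thus take $\epsilon_b=(\E e^{\psi_b})^2-1$.

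The segments of $U'$ are independent, and the windows considered cover $T(U')\setminus G$. Lemma~\ref{lem:moment} with $m=2$ now gives
\[
\E[Z^2/\omega_I(G)]\le(1+\epsilon_b)^2+o(1).
\]
By~\eqref{eq:CS} and Jensen's inequality, the left side of~\eqref{eq:R2} has mean at most $(2\epsilon_b+\epsilon_b^2+o(1))^{1/2}$ at time $I$. It is a nonnegative submartingale. For large $b$, Doob's inequality shows that it ever exceeds $\epsilon$ with probability at most $1/5$, for each of the two values of $r$.
\end{IEEEproof}

At a regular time, let $\pi=\mu^0/\|\mu^0\|$. Let $K(\cdot\mid x,y)$ be $\mu^1$ conditioned on the anchors being $x,y$; if $\mu^1(x,y)=0$, use the uniform law on segments from $x$ to $y$. Draw three independent anchors from $\pi$ and join consecutive ones independently using $K$. Denote the law of the resulting $2$-chain by $\nu$.

\begin{lemma}\label{lem:kernel}
At a regular time, $\|\nu-\mu^2\|=O(\eta^4)$. If times $i-1$ and $i$ are both regular, then $\|\nu_i-\nu_{i-1}\|=O(\eta^4)$.
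\end{lemma}

\begin{IEEEproof}
We use the following elementary fact. If $\mu,\mu'$ have total masses $1+O(\alpha)$, and $\mu\le(1+O(\alpha))\mu'$ outside a set of $\mu$-mass $O(\alpha)$, then $\|\mu-\mu'\|=O(\alpha)$.

For $r=1,2$, \eqref{eq:sub} and~\eqref{eq:R1} give
\[
2^{-k(r+1)}\omega(G(\yv))\le(1+O(\epsilon))\,\pi^{\otimes(r+1)}(\yv).
\]
The left side has total mass $1+O(\epsilon)$ by~\eqref{eq:R1} and~\eqref{eq:R2}. Hence the anchor marginal of $\mu^r$ is within $O(\epsilon)$ of $\pi^{\otimes(r+1)}$.

Call $(x,y)$ \emph{heavy} if $\mu^1(x,y)>(1+\eta^4)\pi(x)\pi(y)$. The case $r=1$ shows that heavy pairs have $\pi^{\otimes2}$-mass $O(\eta^4)$. The case $r=2$ then shows that chains with a heavy pair of consecutive anchors have $\mu^2$-mass $O(\eta^4)$. Let $U$ be any other chain of positive mass, with segments $S,S'$ and middle anchor $y$. Applying~\eqref{eq:sub} with $G=G(y)$ gives
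\[
\mu^2(U)\le(1+o(1))\frac{\mu^1(S)\mu^1(S')}{\mu^0(y)}\le(1+O(\eta^4))\,\nu(U).
\]
This proves the first claim. The second follows from the first, \eqref{eq:R1}, and the pointwise bound $\mu_i^2\le(1+O(L/I))\mu_{i-1}^2$.
\end{IEEEproof}

\subsection{Sequence Construction}\label{sec:constr}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Let $X$ be a chain from $x$ to $x'$. Draw four independent anchors from $\pi$, and use $K$ to join $x'$ to $x$ through them by five segments. We call $X$ \emph{closable} for $(\pi,K)$ if the resulting closed chain is collision-free with probability at least $1-\eta$. Every round will extend a closable chain at both ends and leave it closable.

\smallskip
\emph{Initialization.}
At time $0$, join six independent anchors cyclically using $K$. The result is within $o(1)$ in total variation of a uniform cyclic string of length $6L$, so it is collision-free with probability $1-o(1)$. Some segment $X$ is therefore closable for the pair $(\pi,K)$ of time $0$. We start with this segment and call it a \emph{link}. Links are not ordinary segments and do not affect the weights.

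\smallskip
\emph{Sequence generation.}
Consider round $i$. If any time up to $i-1$ was not regular, add nothing; then~\eqref{eq:H1} and~\eqref{eq:H2} hold trivially. Otherwise, take $\pi,K,\nu,\mu^2$ from time $i-1$. The current chain $X$, from $x$ to $x'$, is closable for the pair $(\pi^-,K^-)$ used in the preceding round, or for the initial pair if $i=1$. Set
\[
M=\left\lfloor\frac{\gamma}{\beta^2qLI}\right\rfloor,
\]
which is exponentially large by~\eqref{eq:q}.

Draw independent anchors $y_0,\dots,y_{M+5}$ from $\pi$. For $1\le j\le M+5$, join $y_{j-1}$ to $y_j$ by a segment $S_j$ with law $K$. Join $x'$ to $y_0$ by a link $S_0$, and $y_{M+5}$ to $x$ by a link $S_{M+6}$, both with law $K^-$. Each segment is a function of its anchors and its own independent seed. The anchors and seeds are our variables. Together with $X$, these segments form a closed chain.

Designate five consecutive segments in the middle of $S_1,\dots,S_{M+5}$ as the \emph{gap}. Their seeds and the four anchors between them are the \emph{gap variables}. The other $M$ segments in this list are the ordinary segments of the round.

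\smallskip
\emph{Analysis of collisions.}
Call a $2$-chain $U$ \emph{good} if $0<\nu(U)\le(1+\eta^2)\mu^2(U)$. Call a segment \emph{good} if the same inequalities hold for the marginals on the first segment. By Lemma~\ref{lem:kernel}, each $S_j$ and each pair $S_jS_{j+1}$, with indices in $\{1,\dots,M+5\}$, is good with probability $1-O(\eta^2)$.

Good segments and good pairs have positive weight. They are therefore simple, and they collide with no ordinary segment of an earlier round. By~\eqref{eq:R3} and Lemma~\ref{lem:run}, every run $A$ of $J$ windows satisfies
\begin{equation}\label{eq:flat}
\P\{S_j\text{ is good and hits }A\}\le(1+O(\eta^2))\,\beta JLq.
\end{equation}
In particular, $S_j$ is good and hits a given window with probability $O(Lq)$. We use the following bad events, where the indices of the segments in the first four types lie in $\{1,\dots,M+5\}$.
\begin{enumerate}
\item $S_j$ or $S_jS_{j+1}$ is not good. This has probability $O(\eta^2)$.
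\item $S_j$ is good and collides with $S_{j'}$, where $j\ge j'+2$. These segments are independent, so the probability is $O(L^2q)$.
\item $S_j$ is good and collides with an earlier link. This has probability $O(IL^2q)$.
\item $S_j$ is good and collides with one of the two new links, where $1<j<M+5$. By independence, the probability is $O(L^2q)$.
\item The family $X,S_0,S_1,S_{M+5},S_{M+6}$ is not collision-free.
\end{enumerate}
To bound the last event, compare $S_0,S_1,S_{M+5},S_{M+6}$ with the first two and last two segments in the definition of closability for $(\pi^-,K^-)$. In both experiments, the two inner segments are independent, and the outer ones are then drawn from $K^-$. By Lemma~\ref{lem:kernel}, the joint laws differ by $O(\eta^4)$. The last event thus has probability $O(\eta)$.

If no bad event occurs, the closed chain is collision-free. Every bad event involves $O(1)$ variables. Since $ML^2q\le L/I=o(1)$ and $IL^2q=o(1)$, the events involving any one variable have total probability $O(\eta)$. For a gap variable the total is $O(\eta^2)$, because the last event does not involve it. Lemma~\ref{lem:lll} therefore applies when $\eta$ is small.

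Let $\Omega_0$ be the event that we avoid all bad events involving no gap variable. Given $\Omega_0$, some remaining bad event occurs with probability $O(\eta^2)$, by Lemma~\ref{lem:lll} and a union bound. Let $\Omega_1$ be the event that this probability, conditioned on all the non-gap variables, is at most $\eta$. Markov's inequality gives $\P(\Omega_1\mid\Omega_0)\ge1-O(\eta)$.

The actual round samples the non-gap variables conditioned on $\Omega_0\cap\Omega_1$. The new $X$ is the closed chain with the gap left out. By the definition of $\Omega_1$, it is closable for $(\pi,K)$.

\smallskip
\emph{Hitting probabilities.}
By Lemma~\ref{lem:lll}, this conditioning increases the probability of an event involving $O(1)$ non-gap variables by a factor of at most $1+O(\eta)$. All ordinary segments, and all adjacent pairs of them, are good. Hence~\eqref{eq:flat} yields
\[
I\theta_i(A)\le(1+O(\eta))\,IM\beta JLq\le(1+O(\eta))\,\gamma J/\beta\le\gamma J
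\]
once $\eta$ is small enough. This is~\eqref{eq:H1}.

If the round hits both $w$ and $w'$, then either one adjacent pair of ordinary segments hits both, or two nonadjacent segments hit one each. By~\eqref{eq:R3}, Lemma~\ref{lem:pair}, and~\eqref{eq:flat},
\[
\theta_i(w;w')\le CM\bigl(Lv\rho^{\Delta(w,w')}+L^2v^2+\xi\bigr)+CM^2L^2q^2 .
\]
Since $MLv=O(1/I)$, this gives~\eqref{eq:H2}, with a constant independent of $\eta$ and $b$.

\smallskip
\emph{Length.}
The assumptions of Section~\ref{sec:weights} hold for every history. By Lemma~\ref{lem:regular}, there is an outcome in which all $I$ rounds are carried out. The final chain is closable, so it extends to a collision-free closed chain with at least $IM$ segments. Thus $N(k,d)\ge IML$, which proves~\eqref{eq:goal}. Letting $\gamma\uparrow\ln2$ and $\beta\downarrow1$ completes the proof.
\end{IEEEproof}

\section{Adversarial Noise: Small Distance}\label{sec:small}

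\subsection{Comparison With Channel Coding}

Let $\chi(k,d)$ be the least number of codes of minimum distance at least $d$ that partition $\{0,1\}^k$. Greedy colouring gives $\chi(k,d)\le V(k,d-1)$.

\begin{theorem}\label{thm:transfer}
There is an absolute constant $C$ such that, for all $2\le d\le k/4$,
\[
N(k,d)\ge\frac{2^k}{\chi(k,d)\,(\log(k/d))^{Cd}} .
\]
\end{theorem}

\begin{corollary}\label{cor:gv}
For every $\kappa>0$ and all sufficiently large $k$,
\[
N(k,d)\ge\frac{2^k}{V(k,d-1)}\qquad\text{for all }1\le d\le(1/2-\kappa)k.
\]
For $d\ge2$, the right side can be multiplied by $1.38$.
\end{corollary}

Following~\cite{WHS}, let $C_{\mathrm{ad}}(p)=\limsup_k k^{-1}\log N(k,\lfloor2pk\rfloor+1)$ be the capacity of phase detection against a fraction $p$ of adversarial errors. Define $C_{\mathrm{code}}(p)$ in the same way, with $A$ in place of $N$.

\begin{corollary}\label{cor:red}
For fixed $d\ge2$,
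\[
k-\log N(k,d)=\Bigl\lfloor\frac{d-1}2\Bigr\rfloor\log k+O(\log\log k).
\]
Moreover, as $p\to0$,
\[
0\le C_{\mathrm{code}}(p)-C_{\mathrm{ad}}(p)=O\bigl(p\log\log(1/p)\bigr),
\qquad
\frac{1-C_{\mathrm{ad}}(p)}{1-C_{\mathrm{code}}(p)}\to1 .
\]
\end{corollary}

\begin{IEEEproof}[Proof of Corollaries~\ref{cor:gv} and~\ref{cor:red}]
Put $t=\lfloor(d-1)/2\rfloor$. The cosets of the even-weight subcode of a shortened BCH code~\cite{MS} give $\chi(k,d)\le2(2k)^t$. Theorem~\ref{thm:transfer} and the sphere-packing bound then prove the first claim of Corollary~\ref{cor:red}.

For $2\le d\le\log^5k$, we have $V(k,d-1)\ge(k/d)^{d-1}$ and $d-1-t\ge d/3$. Therefore
\[
\frac{N(k,d)V(k,d-1)}{2^k}\ge\left(\frac{k^{1/3}}{(\log k)^{O(1)}}\right)^d\longrightarrow\infty .
\]
Theorem~\ref{thm:main} covers larger $d$, since $2\ln2>1.38$ and $1-\delta\ge(1-2\delta)^2$. De Bruijn sequences cover $d=1$. This proves Corollary~\ref{cor:gv}.

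Finally, $\lceil k2^k/A(k,d)\rceil$ independent uniform translates of an optimal code miss any given word with probability at most $e^{-k}<2^{-k}$. Hence $\chi(k,d)\le2k2^k/A(k,d)$, and Theorem~\ref{thm:transfer} bounds the difference of the capacities. Their redundancies have ratio tending to one because sphere packing gives $1-C_{\mathrm{code}}(p)\ge p\log(1/p)$.
\end{IEEEproof}

\subsection{A Construction From Arbitrary Codes}

As in~\cite{BK,CDKLW}, we concatenate blocks that contain a marker and a slowly changing data word. The marker is a variant of the one in~\cite{LY,CDKLW}. The additional ingredient is a control field. While the data word changes, this field stores the information needed to protect both the old word and the new one. At other times the same space serves as a counter, so it costs little length.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:transfer}]
In this proof all constants are absolute. Write $\chi=\chi(k,d)$ and $\lambda=\log\log(k/d)\ge1$. We must show that $N(k,d)\ge2^{k-O(d\lambda)}/\chi$. This is trivial when $k/d$ is bounded, so assume that $k/d$ is large. Both $\log k$ and $\log\chi$ are $O(d\log(k/d))$.

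The \emph{hybrid} of two strings $u,u'$ of equal length, at cut $j$, consists of the first $j$ bits of $u'$ followed by the remaining bits of $u$. In a concatenation of length-$k$ blocks, a window starting $j$ bits into a block is a rotation of the hybrid, at cut $j$, of that block and the next.

\smallskip
\emph{Control graph.}
Put $Q=\chi k^3$. For each of the $\chi$ colours $c$, take a directed path $P_c$ with $3Q$ vertices. For each pair of colours $c,c'$ and each set $e\subseteq\{1,\dots,k\}$ with $|e|\le3$, add a path
\[
u\to g\to g'\to u'.
\]
Here $g,g'$ are new vertices, $u$ is in the last third of $P_c$, and $u'$ is in the first third of $P_{c'}$. We use different $u$ and different $u'$ for different triples $(c,c',e)$. The resulting graph $\Gamma$ has $|\Gamma|\le5\chi Q$ vertices, and each vertex lies on at most three edges.

Set
\[
s=\lceil\log k+C_1d\lambda\rceil,\qquad f=\lceil\log|\Gamma|+C_1d\lambda\rceil .
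\]
Both are $O(C_1d\log(k/d))$. By the usual bound $\log V(a,j)\le j\log(3a/j)$, a sufficiently large constant $C_1>20$ ensures that
\begin{equation}\label{eq:sf}
(s+1)V(s,d+2)\le\frac{2^s}{200k},\qquad (f+1)V(f,d-1)\le\frac{2^f}{200|\Gamma|}.
\end{equation}
Call a string \emph{dense} if each of its length-$s$ substrings has weight at least $d+3$.

We label the vertices by strings $\varphi(u)\in\{0,1\}^f$ so that the following hold.
\begin{enumerate}
\item[(i)] Along every edge, all hybrids of the two labels are dense.
\item[(ii)] For two edges with different tails and different heads, the hybrids at any common cut are at distance at least $d$.
\end{enumerate}
Choose the labels independently and uniformly. Each substring position has at most $s+1$ versions over all cuts, so by~\eqref{eq:sf} an edge violates (i) with probability at most $1/200$. In (ii), the sum of the two hybrids is uniform, so a pair of edges fails with probability at most $1/(200|\Gamma|)$. The events involving one label have total probability at most $7.5/200$, and each event involves at most four labels. Lemma~\ref{lem:lll} supplies the labelling.

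\smallskip
\emph{Sequence design.}
Let $k'=k-f-s-26d$, which is at least $k/2$. Colour $\{0,1\}^{k'}$ with $\chi$ colours so that distinct words of the same colour are at distance at least $d$. By~\eqref{eq:sf}, at least half of these words are dense. The dense words induce a connected subgraph of the cube, because changing a zero to a one preserves density. The vertices of any connected graph on at least three vertices can be ordered cyclically so that successive ones are at graph distance at most three~\cite{Sek,Kar}. Order the dense words in this way.

Each transition between successive words defines a triple $(c,c',e)$, consisting of their colours and the set of changed positions. Form a closed walk in $\Gamma$ as follows. A word $m$ of colour $c$ is carried from the vertex $g'$ of its incoming triple, along $P_c$, to the vertex $g$ of its outgoing triple. It is replaced by the next word on the edge $g\to g'$. Each word visits at least $Q$ vertices, none of them twice. All words visiting a given vertex have the same colour.

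Choose $z\in\{0,1\}^{20d}$ that differs from each of its shifts by $1,\dots,d-1$ in at least $d$ overlapping positions. A uniform $z$ has this property with positive probability, by Hoeffding's inequality. Whenever the walk visits $u$ carrying $m$, write the length-$k$ block
\[
z\;\;1^d\;\;0^{s+2d}\;\;1^d\;\;\varphi(u)\;\;1^d\;\;m\;\;1^d .
\]
The sequence is the cyclic concatenation of these blocks.

\smallskip
\emph{Analysis of detectability.}
First take two windows at different offsets within their blocks. We must compare two hybrids under a nonzero cyclic shift. If the shift has magnitude less than $d$, the field $z$ supplies $d$ disagreements. Otherwise, the displayed run of zeros in one hybrid faces an interval of the other that is displaced by at least $d$ from its own run. This interval contains either an entire separator $1^d$ or $s$ consecutive bits of the control or data field. In every case its weight is at least $d$. For the control field this follows from (i), and a data hybrid is within distance three of a dense word.

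Now take two windows at the same offset. They correspond to different steps of the walk. If the two edges have different tails and different heads, (ii) applies. Suppose that they have the same tail. The data words $m,m'$ carried there are distinct and have the same colour. If the tail is a vertex $g$, both steps flip the same set $e$. Otherwise neither step changes its data word. In both cases the data hybrids differ exactly where $m$ and $m'$ differ, hence in at least $d$ places. The case of a common head is symmetric.

\smallskip
\emph{Length.}
We have $2^s\le k2^{O(d\lambda)}$ and $2^f\le\chi Q\,2^{O(d\lambda)}$. The length of the sequence is therefore at least
\[
kQ\,2^{k'-1}\ge\frac{2^{k-O(d\lambda)}}{\chi},
\]
as required.
\end{IEEEproof}

\section{Future Research}

Theorem~\ref{thm:main} does not change the exponent of the GV bound, and it remains a factor of order $k$ below the Jiang--Vardy bound for codes. Is $N(k,\delta k)\ge c\,k2^k/V(k,\delta k-1)$ for some $c=c(\delta)>0$? We have not proved this, and the following heuristic suggests that it needs a structured construction. There are only $2^n$ sequences of length $n$, and a random one contains about $qn^2/2$ clumps of collisions. If these behave like a Poisson variable, no sequence should avoid them beyond $n=2\ln2/q$, which is just twice the length we obtain.

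Corollary~\ref{cor:red} compares the two capacities only as $p\to0$. Whether $C_{\mathrm{ad}}(p)=C_{\mathrm{code}}(p)$ at a fixed $0<p<1/4$ remains open. Our methods also do not address the question in~\cite{WHS} of attaining the GV bound with linear schemes. Finally, for fixed $d$, can the remaining power of $\log k$ between Theorem~\ref{thm:transfer} and the sphere-packing bound be removed?

\end{document}
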